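\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}

\title[Stability of slotted ALOHA]{A local form of the slotted ALOHA stability conjecture for any number of users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study slotted ALOHA with $N$ buffered users. A conjecture going back to Rao and Ephremides says that no choice of transmission probabilities can stabilize arrival rates outside the capacity region of the collision channel without feedback. The boundary of this region is reached by probabilities that sum to one. We prove the conjecture in a neighborhood of these protocols, for every $N$ and for all arrivals that are i.i.d.\ in time with a bounded third moment. The arrivals to different users may be dependent. We also determine exactly which nearby protocols still reach a given boundary point. The main estimate shows that, close to saturation, two queues are empty at the same time far more often than independence would predict. We do not settle the conjecture for protocols far from these optimal ones.
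\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Users who share a communication channel without coordination must accept that some of their transmissions will collide. In slotted ALOHA, every user who has a packet transmits with a fixed probability, and a packet gets through when it is the only one sent. A user with an empty buffer stays silent, so the service received by each queue depends on the state of all the others. Because of this feedback it is difficult to say how much traffic the protocol can carry.

Let $N\ge2$ and let $p=(p_1,\dots,p_N)\in(0,1)^N$ be the transmission probabilities. The vector of queue lengths is the Markov chain on $\Z_+^N$ given by
\begin{equation}\label{e:model}
\begin{split}
Q_i(t+1)&=Q_i(t)-T_i(t)\prod_{j\ne i}(1-T_j(t))+A_i(t),\\
T_i(t)&=\xi_i(t)\1_{\{Q_i(t)>0\}}.
\end{split}
\end{equation}
Here the $\xi_i(t)$ are independent Bernoulli variables with means $p_i$. The arrival vectors $A(t)\in\Z_+^N$ are i.i.d.\ copies of a vector $A$ with mean $\lambda$, and are independent of the $\xi_i(t)$. The coordinates of $A$ need not be independent. We write $|A|=\sum_iA_i$.

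If no queue is ever empty, user $i$ has throughput $s_i(p):=p_i\prod_{j\ne i}(1-p_j)$. This leads to the \emph{throughput region}
\[
\Lambda:=\{\lambda\in\R_+^N:\ \lambda\le s(b)\text{ for some }b\in[0,1]^N\},
\]
where vectors are compared coordinatewise. Massey and Mathys \cite{MM85} identified $\Lambda$ as the capacity region of the collision channel without feedback. Its outer boundary consists of the points $s(q)$ with $q$ a probability vector.

\begin{deff}
The system \eqref{e:model} is \textbf{stable} if it has an invariant probability measure.
\end{deff}

Every interior point of $\Lambda$ can be stabilized by a suitable $p$. The \emph{ALOHA stability conjecture} (\cite{RE88, EH98, LE06}) is the converse statement that stability forces $\lambda\in\Lambda$. We work with the following class of systems. Fix $a\in(0,1/2)$ and $K\ge1$.

\begin{deff}
A system is \textbf{admissible} if $a\le p_i\le1-a$ for all $i$ and $\E|A|^3\le K$.
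\end{deff}

\begin{deff}
The protocol $p$ \textbf{attains} $\lambda^*$ if there are stable admissible systems with transmission probabilities $p$ whose arrival rates converge to $\lambda^*$.
\end{deff}

Our main result is the following.

\begin{thm}\label{t:main}
There are positive constants $u_*,\kappa,c,\eta$, depending only on $N,a,K$, for which the following statements hold.
\begin{itemize}
\item[(i)] Let $\pi$ be an invariant probability measure of an admissible system, and let $u_1\ge u_2$ be the two largest of the numbers $\pi(Q_i=0)$. If $u_1\le u_*$, then
\[
\left(1+c\,u_1^{1-\kappa}u_2\right)\lambda\in\Lambda .
\]
\item[(ii)] If an admissible system with $\sum_ip_i\le1+\eta$ is stable, then $\lambda\in\Lambda$.
\item[(iii)] Every probability vector $q\in(a,1-a)^N$ has a neighborhood in which $p$ attains $s(q)$ if and only if $p\ge q$ and $p_i>q_i$ for at most one index $i$.
\end{itemize}
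\end{thm}

\begin{rmk}
Theorem \ref{t:main} falls short of the full conjecture. Part (ii) shows that no small perturbation of an optimal protocol can cross the boundary of $\Lambda$. Part (i) puts no restriction on $\sum_ip_i$, but only concerns systems close to saturation. The constants produced by the proof are very small, and they deteriorate as $N\to\infty$ or $a\to0$.
\end{rmk}

For two users the conjecture follows from the explicit stability conditions in \cite{TM79, RE88}. The closest earlier result for general $N$ is due to Anantharam \cite{A91}. He proved the conjecture, for all $p$, when the total number of arrivals in a slot is geometric and the packets are assigned to users independently. He also asked whether the answer depends on the arrival law. Theorem \ref{t:main} shows that near the optimal protocols it does not.

The stability criterion of Szpankowski \cite{S94} is exact, but it involves stationary probabilities of subsystems which are not known in general. Computable bounds are given in \cite{RE88, LE99}, and \cite{LE06} reduces the conjecture to an unproved monotonicity property. Bordenave, McDonald and Prouti\`ere \cite{BMP12} show that treating the queues as independent gives the correct stability region in the limit $N\to\infty$. Our statements hold for each fixed $N$.

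Section \ref{s:math} derives the balance equations and states the estimate on which the theorem rests. In Section \ref{s:region} we relate these equations to the geometry of $\Lambda$ and look at the case of equal rates. Section \ref{s:disc} discusses what remains open. The proofs of the main estimate and of Theorem \ref{t:main} are in Appendix \ref{s:proofs}.

\section{Mathematical framework}\label{s:math}

All systems considered below are admissible. The letters $c$ and $C$ denote positive constants that depend only on $N,a,K$ and may change from line to line. For a state $n\in\Z_+^N$ put
\[
I_i(n)=\1_{\{n_i=0\}},\qquad w(n)=\prod_{j:\,n_j>0}(1-p_j),
\]
so that $w$ is the probability of a silent slot. We also set
\[
x_i=\frac{p_i}{1-p_i},\qquad w_0=\prod_j(1-p_j),\qquad \mu_i=x_iw_0=s_i(p).
\]
Then $a\le x_i\le1/a$, $a^N\le w_0\le w\le1$ and $\mu_i\ge a^N$. The drift operator is
\[
\LL f(n)=\E\left[f(Q(1))\mid Q(0)=n\right]-f(n).
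\]
It acts on the coordinate functions by
\begin{equation}\label{e:drift}
\LL n_i=\lambda_i-x_iw(1-I_i).
\end{equation}

\begin{lm}\label{l:zero}
If $\pi$ is an invariant probability measure and $f$ is Lipschitz, then $\pi(\LL f)=0$.
\end{lm}
\begin{proof}
For bounded $f$ this follows from invariance. In general, truncate $f$ at the levels $\pm M$. The one-step increments of the truncations are bounded by a fixed multiple of $1+|A|$, so we can let $M\to\infty$ by dominated convergence.
\end{proof}

Fix an invariant probability measure $\pi$. Let $\bar w=\pi(w)$, and let $\tilde\pi=w\pi/\bar w$ be the law of the state given that the slot is silent. Put $\eps_i=\tilde\pi(I_i)$ and label the users so that
\[
\eps_1\ge\eps_2\ge\dots\ge\eps_N .
\]
The density of $\tilde\pi$ with respect to $\pi$ lies in $[a^N,a^{-N}]$, so $\eps_i$ is comparable with $\pi(I_i)$. Lemma \ref{l:zero} and \eqref{e:drift} give the balance equations
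\begin{equation}\label{e:balance}
\lambda_i=x_i\bar w(1-\eps_i),\qquad i=1,\dots,N.
\end{equation}
Since $w_0/w=\prod_i(1-p_iI_i)$, we also have
\beg{equation}\label{e:w}
\frac{w_0}{\bar w}=\tilde\pi\Big(\prod_i(1-p_iI_i)\Big).
\end{equation}
The product lies between $1-\sum_ip_iI_i$ and $1-p_1I_1$. Together with \eqref{e:balance}, this yields
\begin{equation}\label{e:near}
a\eps_1\le1-\frac{w_0}{\bar w}\le N\eps_1,\qquad |\lambda_i-\mu_i|\le C\eps_1 .
\end{equation}

If the queues were independent under $\tilde\pi$, any two of them would be empty together with probability at most $\eps_1\eps_2$. Our main estimate says that, for some pair, the true probability is larger by an unbounded factor as $\eps_1\to0$.

\begin{prop}\label{p:key}
Let $\kappa=a^{4N+1}/(2(K+1)^2)$. There is $\eps_*>0$, depending only on $N,a,K$, such that if $\eps_1\le\eps_*$ then
\[
\max_{i\ne j}\tilde\pi(I_iI_j)\ge c\,\eps_1^{1-\kappa}\eps_2 .
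\]
\end{prop}

\begin{rmk}
The reason for the gain is as follows. Near saturation a pair of queues resembles a driftless random walk in a quadrant. When one of the two is empty the other is served faster, which pushes the walk towards the corner. The steps can be negatively correlated, which has the opposite effect, but the first effect always dominates. An empty third queue speeds up the service of both, and therefore only helps.

For Brownian motion in a wedge, the behavior at the corner is governed by the exponent of Varadhan and Williams \cite{VW85}. Homogeneous test functions for driftless reflected walks were developed in \cite{FMM95, AIM96}. We use a function of that type, chosen to be increasing so that the other $N-2$ queues can be accommodated.
\end{rmk}

\section{Properties of the throughput region}\label{s:region}

The facts in this section are elementary. The geometry of $\Lambda$ behind them is known (\cite{MM85, P85}), and we include proofs for completeness. For $\lambda\in\R_+^N$, $W>0$ and $b\in(0,1)^N$ define
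\[
H(\lambda,W)=W\prod_i\Big(1+\frac{\lambda_i}{W}\Big),\qquad W_b=\prod_i(1-b_i).
\]

\begin{prop}\label{p:H}
The function $H$ has the following properties.
\begin{enumerate}
\item $\lambda/H(\lambda,W)\in\Lambda$. In particular, $H(\lambda,W)\le1$ implies $\lambda\in\Lambda$.
\item We have
\[
H(\lambda,W_b)^{1/N}\le1+\frac1N\Big(\frac{1}{W_b}\sum_i(1-b_i)\lambda_i-\sum_ib_i\Big),
\]
with equality only if the $N$ numbers $(1-b_i)(1+\lambda_i/W_b)$ coincide.
\item If $q\in(0,1)^N$ is a probability vector, then $H(s(q),W)\ge1$, with equality if and only if $W=W_q$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), the choice $b_i=\lambda_i/(W+\lambda_i)$ gives $s(b)=\lambda/H(\lambda,W)$. Claim (2) is the arithmetic--geometric mean inequality for the $N$ numbers in its statement. For (3), put $t=W_q/W$. Then
\[
H(s(q),W)=t^{-1}\prod_i(1-q_i+q_it)\ge t^{-1}\prod_it^{q_i}=1,
\]
with equality exactly when $t=1$.
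\end{proof}

By \eqref{e:balance}, $1+\lambda_i/\bar w=(1-p_i\eps_i)/(1-p_i)$. Combining this with \eqref{e:w} we get the identity
\begin{equation}\label{e:H}
H(\lambda,\bar w)=\frac{\prod_i(1-p_i\eps_i)}{\tilde\pi\big(\prod_i(1-p_iI_i)\big)} .
\end{equation}
Thus positive dependence among the $I_i$ forces $\lambda\in\Lambda$. The use of positive correlations for this purpose goes back to \cite{A91}.

We will need one more identity. Let $B=B(n)$ be the set of nonempty queues, and for $S\subset\{1,\dots,N\}$ put
\[
g_p(S)=\Big(\sum_{i\in S}p_i\Big)\prod_{j\in S}(1-p_j).
\]
Integrating \eqref{e:drift} and using $(1-p_i)x_i=p_i$ gives
\begin{equation}\label{e:linear}
\sum_i(1-p_i)\lambda_i=\pi(g_p(B)).
\end{equation}
For $k\notin S$, a direct computation shows that
\begin{equation}\label{e:g}
g_p(S\cup\{k\})-g_p(S)=p_k\Big(1-\sum_{i\in S\cup\{k\}}p_i\Big)\prod_{j\in S}(1-p_j).
\end{equation}

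\begin{prop}\label{p:easy}
If $\sum_ip_i\le1$ and the system is stable, then $\lambda\in\Lambda$.
\end{prop}
\begin{proof}
By \eqref{e:g}, $g_p(S)$ is largest when $S=\{1,\dots,N\}$. Hence \eqref{e:linear} is at most $w_0\sum_ip_i$. Now apply Proposition \ref{p:H} (2) with $b=p$, followed by (1).
\end{proof}

This argument fails as soon as $\sum_ip_i>1$, because $g_p$ is then larger when one queue is empty than when none is.

\subsection{Case study: equal arrival rates}
Suppose $a<1/N$ and that all users have the same arrival rate. The protocol $q=(1/N,\dots,1/N)$ attains the common rate
\[
r_N=\frac1N\Big(1-\frac1N\Big)^{N-1}.
\]
By Theorem \ref{t:main} (ii), no nearby protocol does better, whether it is symmetric or not. By part (iii), one user can slightly raise its transmission probability at no cost. If two users do so, the supremum of the stable common rates drops strictly below $r_N$. This loss is invisible when the queues are treated as independent, since the right-hand side of \eqref{e:H} then equals one.

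\section{Discussion}\label{s:disc}

When $\sum_ip_i$ exceeds one, a protocol could in principle gain throughput if its users took turns at being empty. We have shown that near saturation i.i.d.\ arrivals cannot produce such coordination. Besides the moment bound, the proof uses two properties of the arrival law:
\[
\operatorname{Var}(A_i)\ge\lambda_i(1-\lambda_i),\qquad \operatorname{Cov}(A_i,A_j)\ge-\lambda_i\lambda_j .
\]
Both hold for every random vector with nonnegative integer coordinates. This is why no special arrival distribution is needed.

Any admissible counterexample to the conjecture must have $\sum_ip_i>1+\eta$, and must have a queue which is empty with probability greater than $u_*$. In that regime the factor $\eps_1^{-\kappa}$ in Proposition \ref{p:key} no longer absorbs the constants lost in the proof. Whether \eqref{e:H} is at most one there remains open.

\appendix
\section{Proofs}\label{s:proofs}

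Throughout, $\pi$ is an invariant probability measure of an admissible system. The constant $\eps_*$ is decreased finitely many times.

\begin{lm}\label{l:empty}
We have $\PP(A=0)\ge a^N$ and $\eps_i>0$ for all $i$. For $i\ne j$ and $L\in\Z_+$,
\[
\pi(n_i+n_j\le L)\le a^{-2NL}\,\pi(I_iI_j).
\]
\end{lm}
\begin{proof}
A slot cannot be both silent and successful, so $\sum_i\lambda_i\le1-\bar w$. Therefore $\PP(A=0)\ge1-\E|A|\ge a^N$.

A nonempty queue is served with probability at least $a^N$. From any state, with probability at least $a^{2N}$, one step thus replaces $n_i+n_j$ by $(n_i+n_j-1)_+$. Iterating $L$ times and using invariance gives the displayed inequality. Taking $L$ large shows that $\pi(I_iI_j)>0$.
\end{proof}

The next lemma finds a pair of queues such that one is often empty while the other has length at most of order $1/\eps_1$.

\begin{lm}\label{l:loc}
There is a constant $D$, depending only on $N,a,K$, such that if $\eps_1\le\eps_*$ then, for some $i\ne j$,
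\[
\pi\left(n_i=0,\ n_j\le D/\eps_1\right)\ge c\,\eps_2 .
\]
\end{lm}
\begin{proof}
Let $\delta\in(0,a/2]$ be a small constant, to be fixed in Case 1.

\emph{Case 1: $\eps_2\le\delta\eps_1$.} For $b\in\{0,1,3\}$ and $\theta\in(0,1]$ define
\[
Z_b=\frac{n_2}{x_2}+bn_1,\qquad d_b=\LL Z_b,\qquad e_b=e^{-\theta Z_b}.
\]
The increment $\zeta$ of $Z_b$ satisfies $\zeta\ge-C$ and $\E\zeta^2\le C$. Hence
\[
\tfrac12\theta^2\zeta^2\1_{\{\zeta<0\}}\le e^{-\theta\zeta}-1+\theta\zeta\le C\theta^2\zeta^2,
\]
and so
\begin{equation}\label{e:exp}
\LL e_b=(-\theta d_b+r_b)e_b,\qquad 0\le r_b\le C_1\theta^2,
\end{equation}
for some constant $C_1\ge1$. If $n_2>0$, then by Lemma \ref{l:empty} user $2$ is served and nothing arrives with probability at least $a^{2N}$. Thus $r_b\ge c_1\theta^2$ on $\{n_2>0\}$, for a constant $c_1>0$. We choose
\[
\theta=\frac{a^{N+1}\eps_1}{2C_1},\qquad f=e_0+e_3-Me_1,
\]
where the constant $M$ is fixed below.

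Let $E=\{n_k>0\text{ for all }k\ge2\}$, and let
\[
w'=w\,(1+x_1(1-I_1))=\prod_{k\ge2:\,n_k>0}(1-p_k).
\]
By \eqref{e:balance}, $\pi(w')=\bar w+\lambda_1$. Consequently $d_1=\pi(w')-w'-\bar w\eps_2$ on $E$. The function $w'$ is constant on $E$ and $\pi(E^c)\le C\eps_2$, so $|d_1|\le C\eps_2$ on $E$. Fix $\delta$ so small that this bound is at most $c_1\theta/2$. Then
\begin{equation}\label{e:e1}
\LL e_1\ge\tfrac12c_1\theta^2e_1\quad\text{on }E.
\end{equation}
We now estimate $\LL f$ on four sets which partition the state space.

On $E\cap\{n_1>0\}$, \eqref{e:balance} and \eqref{e:near} give
\[
d_0=\bar w(1-\eps_2)-w_0\ge\bar w(a\eps_1-\eps_2)\ge C_1\theta,
\]
so $\LL e_0\le0$. Also $|d_3|\le C\eps_1$ by \eqref{e:near}, so $\LL e_3\le C\theta^2e_3\le C\theta^2e_1$. In view of \eqref{e:e1} we can fix $M$ so that $\LL f\le0$ on this set.

On $E\cap\{n_1=0\}$ we have $e_0=e_3$ and $d_b=d_1+(b-1)\lambda_1$. If $\eps_*$ is small, then
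\[
d_0+d_3=2d_1+\lambda_1\ge a^N/2\ge2C_1\theta.
\]
Therefore $\LL(e_0+e_3)\le0$, and \eqref{e:e1} again gives $\LL f\le0$.

On $\{n_2>0\}\setminus E$ some queue $k\ge3$ is empty. Here we only use $|d_b|\le C$ and $e_b\le e_0\le e^{-a\theta n_2}$, which give $\LL f\le C\theta e^{-a\theta n_2}$.

On $\{n_2=0\}$ we have $e_0=1$ and $d_0=\bar w(1-\eps_2)\ge a^N/2\ge2C_1\theta$. It follows that $\LL f\le-c\theta+C\theta e^{-\theta n_1}$.

Since $\pi(\LL f)=0$, these four bounds imply
\[
c\,\eps_2\le\pi\big(I_2e^{-\theta n_1}\big)+\sum_{k\ge3}\pi\big(I_ke^{-a\theta n_2}\big).
\]
For $k\ge2$ we have $\pi(I_k)\le C\eps_2$. For any $R>0$ the right-hand side is therefore at most
\[
\pi(n_2=0,\,n_1\le R)+\sum_{k\ge3}\pi(n_k=0,\,n_2\le R)+C\eps_2e^{-a\theta R}.
\]
Taking $R=D/\eps_1$ with $D$ large proves the claim in this case.

\emph{Case 2: $\eps_2>\delta\eps_1$.} Let $\Delta=n_1/x_1-n_2/x_2$. By \eqref{e:drift} and \eqref{e:balance},
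\[
\LL\Delta=-\bar w(\eps_1-\eps_2)+w(I_1-I_2).
\]
For $R>0$ let $\varphi(y)=\int_0^y\min(r_+/R,1)\,dr$. Both $\varphi$ and $R\varphi'$ are $1$-Lipschitz, and $\varphi'(\Delta)I_1=0$. Taylor's formula gives
\[
\LL\varphi(\Delta)\le\varphi'(\Delta)\LL\Delta+\frac{C_2}R\le-wI_2\varphi'(\Delta)+\frac{C_2}R .
\]
By Lemma \ref{l:zero}, $\pi(wI_2\1_{\{n_1\ge x_1R\}})\le C_2/R$. On the other hand, $\pi(wI_2)=\bar w\eps_2\ge a^N\eps_2$. With $R=2C_2/(a^N\delta\eps_1)$ we obtain
\[
\pi(n_2=0,\,n_1\le R/a)\ge a^N\eps_2/2. \qedhere
\]
\end{proof}

We next show that, from the states found in Lemma \ref{l:loc}, the pair reaches the corner often enough.

\begin{lm}\label{l:corner}
Let $D$ be as in Lemma \ref{l:loc}. If $\eps_1\le\eps_*$ then, for all $i\ne j$,
\[
\pi(I_iI_j)\ge c\,\eps_1^{1-\kappa}\,\pi\left(n_i=0,\ n_j\le D/\eps_1\right).
\]
\end{lm}
\begin{proof}
Write $\eps=\eps_1$. The ordering of the users plays no role here, so in this proof we rename $i,j$ as $1,2$.

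\emph{Step 1: normalization.} For $k=1,2$ put
\[
\sigma_k^2=\operatorname{Var}(A_k)+\mu_k(1-\mu_k).
\]
Since $A_k$ is a nonnegative integer, $\lambda_k\le\E A_k^2\le K$. By \eqref{e:near},
\[
2\mu_k(1-\mu_k)-C\eps\le\sigma_k^2\le K+1 .
\]
We have $1-\mu_1\ge w_0+\mu_2\ge(1+a)\max(w_0,\mu_2)$, because $\mu_2/w_0\in[a,1/a]$. The same holds with the indices exchanged. For small $\eps_*$ we conclude that
\begin{equation}\label{e:sigma}
\sigma_1^2\ge(2+a)\mu_1\max(w_0,\mu_2),\qquad \sigma_2^2\ge(2+a)\mu_2\max(w_0,\mu_1).
\end{equation}
Define
\[
\gamma=\frac{2\mu_1\mu_2}{\sigma_1\sigma_2},\qquad m=\Big(1+\frac a4\Big)\gamma,\qquad\beta=m(m-\gamma).
\]
By \eqref{e:sigma}, $m\le(4+a)/(4+2a)<1$. Moreover $\gamma\ge2a^{2N}/(K+1)$, which gives $\beta\ge a\gamma^2/4\ge2\kappa$.

\emph{Step 2: the test function.} Let $v=(n_1/\sigma_1,n_2/\sigma_2)$ and
\[
\mathsf M=\begin{pmatrix}1&m\\m&1\end{pmatrix},\qquad G(v)=(v^\top\mathsf Mv)^{1/2},\qquad\nu=\nabla G=\frac{\mathsf Mv}{G}.
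\]
On $\R_+^2\setminus\{0\}$ one checks directly that
\begin{equation}\label{e:nu}
m\le\nu_1,\nu_2\le1,\qquad\nu_1\nu_2\ge m,\qquad\nu_1^2+\nu_2^2-2m\nu_1\nu_2=1-m^2 .
\end{equation}
For $\theta\in(0,1]$ define
\[
\psi(r)=r^{\kappa-1}e^{-\theta r},\qquad f(v)=\int_0^{G(v)}\psi(r)\,dr,\qquad h=\frac1G+\theta .
\]
The function $f$ is bounded, and
\begin{equation}\label{e:hess}
\nabla f=\psi(G)\nu,\qquad\nabla^2f=\psi(G)\Big[\frac{\mathsf M-(2-\kappa)\nu\nu^\top}{G}-\theta\nu\nu^\top\Big].
\end{equation}
Since $G$ is homogeneous of degree one, $|\nabla^kf|\le Ch^{k-1}\psi(G)$ for $k=1,2,3$.

Let $\zeta$ be the increment of $v$ in one slot. Each queue loses at most one packet, and $G$ is Lipschitz and increasing on $\R_+^2$. Hence $G\ge G(v)-C$ along the segment from $v$ to $v+\zeta$. If $G(v)$ exceeds a suitable constant, then along this segment $h^2\psi(G)$ is at most $C$ times its value at $v$. As $\E|\zeta|^3\le C$, Taylor's formula gives, at all such states,
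\begin{equation}\label{e:taylor}
\LL f\le\psi(G)\,\nu\cdot\E\zeta+\tfrac12\E\big[\zeta^\top\nabla^2f\,\zeta\big]+Ch^2\psi(G).
\end{equation}
The constants here do not depend on $\theta\in(0,1]$.

\emph{Step 3: no queue is empty.} In this case $|\E\zeta|\le C\eps$ by \eqref{e:near}. Both coordinates of $\zeta$ have variance $1$. Users $1$ and $2$ cannot be served in the same slot, so
\[
\operatorname{Cov}(\zeta_1,\zeta_2)=\frac{\operatorname{Cov}(A_1,A_2)-\mu_1\mu_2}{\sigma_1\sigma_2}\ge-\frac{\lambda_1\lambda_2+\mu_1\mu_2}{\sigma_1\sigma_2}\ge-\gamma-C\eps .
\]
By \eqref{e:nu} and \eqref{e:hess}, the off-diagonal entry of $\nabla^2f$ is nonpositive. Therefore
\[
\E\big[\zeta^\top\nabla^2f\,\zeta\big]\le\operatorname{tr}(\Sigma\nabla^2f)+C\eps h\psi(G),\qquad\Sigma=\begin{pmatrix}1&-\gamma\\-\gamma&1\end{pmatrix}.
\]
We have $\operatorname{tr}(\Sigma\mathsf M)=2(1-m\gamma)$. By \eqref{e:nu},
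\[
\nu^\top\Sigma\nu=1-m^2+2(m-\gamma)\nu_1\nu_2\ge1-m\gamma+\beta\ge2\kappa .
\]
It follows that
\[
\operatorname{tr}(\Sigma\mathsf M)-(2-\kappa)\nu^\top\Sigma\nu\le-2\beta+\kappa(1-m\gamma+\beta)\le-2\beta+2\kappa\le-2\kappa .
\]
Thus $\operatorname{tr}(\Sigma\nabla^2f)\le-2\kappa h\psi(G)$. Inserting this in \eqref{e:taylor} yields
\[
\LL f\le\psi(G)\left[C_0\eps-\kappa h+C_0\eps h+C_0h^2\right]
\]
for some constant $C_0$. We now fix $\theta=3C_0\eps/\kappa$, so that $C_0\eps\le\kappa h/3$. If $\eps_*$ is small and $R_0$ is a large constant, then $\eps$ and $h$ are at most $\kappa/(3C_0)$ on $\{G\ge R_0\}$. Hence $\LL f\le0$ at all states with $G\ge R_0$ and no empty queue.

\emph{Step 4: some queue is empty.} We claim that $\nu\cdot\E\zeta\le-c$ at every such state with $v\ne0$.

If $n_1,n_2>0$, then another queue is empty and $w\ge(1+a)w_0$. For $k=1,2$ we get $\LL n_k\le C\eps-a\mu_k\le-c$. The claim follows because $\nu_k\ge m\ge c$.

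If $n_1=0<n_2$, then $\nu=(m,1)$ and $w\ge(1+x_1)w_0$. Hence
\[
\nu\cdot\E\zeta\le\frac{m\mu_1}{\sigma_1}-\frac{x_1\mu_2}{\sigma_2}+C\eps .
\]
By \eqref{e:sigma}, $\sigma_1^2\ge(2+a)\mu_1w_0$. Consequently
\[
\frac{m\mu_1}{\sigma_1}=\Big(2+\frac a2\Big)\frac{\mu_1^2\mu_2}{\sigma_1^2\sigma_2}\le\frac{4+a}{4+2a}\cdot\frac{x_1\mu_2}{\sigma_2},
\]
which proves the claim for small $\eps_*$. The case $n_2=0<n_1$ is symmetric.

By \eqref{e:taylor}, $\LL f\le\psi(G)(-c+Ch)$. After increasing $R_0$ and decreasing $\eps_*$, we have $\LL f\le-c\psi(G)$ at all states with $G\ge R_0$ and an empty queue.

\emph{Step 5: integration against $\pi$.} Since $\psi(r)\le r^{\kappa-1}$, the increment of $f$ is at most $C|\zeta|^\kappa$. Thus $\LL f\le C$ everywhere. Steps 3 and 4 and Lemma \ref{l:zero} now give
\[
c\,\pi\big(I_1\psi(G)\1_{\{G\ge R_0\}}\big)\le C\,\pi(G<R_0).
\]
On $\{n_1=0,\ 0<n_2\le D/\eps\}$ we have $G\le C/\eps$, and hence $\psi(G)\ge c\,\eps^{1-\kappa}$. Therefore
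\[
\eps^{1-\kappa}\pi(n_1=0,\ n_2\le D/\eps)\le C\,\pi(G<R_0).
\]
Finally, $n_1+n_2\le C$ on $\{G<R_0\}$, so $\pi(G<R_0)\le C\pi(I_1I_2)$ by Lemma \ref{l:empty}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Combine Lemmas \ref{l:loc} and \ref{l:corner}, and use $\tilde\pi\ge a^N\pi$.
\end{proof}

The last lemma shows that a system which competes with an optimal protocol must be close to saturation. In it we drop the convention that the $\eps_i$ are ordered.

\begin{lm}\label{l:sat}
Consider admissible systems with parameters $(p^k,\lambda^k)\to(q,\lambda)$ and invariant probability measures $\pi^k$. Suppose that $\sum_iq_i=1$ and $H(\lambda,W_q)\ge1$. Then $\lambda=s(q)$ and $\pi^k(I_i)\to0$ for all $i$.
\end{lm}
\begin{proof}
By \eqref{e:g}, $g_q(S)\le W_q$ for all $S$, with strict inequality when $|S|\le N-2$. Passing to the limit in \eqref{e:linear} gives $\sum_i(1-q_i)\lambda_i\le W_q$. Proposition \ref{p:H} (2) and the hypothesis give the reverse inequality.

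Equality therefore holds throughout. The numbers $(1-q_i)(1+\lambda_i/W_q)$ are then all equal to $1$, that is, $\lambda=s(q)$. Moreover, $\pi^k(|B|\le N-2)\to0$. By Lemma \ref{l:empty},
\begin{equation}\label{e:pair0}
\pi^k(n_i\le L,\ n_j=0)\to0\quad\text{for all }i\ne j\text{ and }L\in\Z_+.
\end{equation}

Fix $i$ and $L\ge1$, and let $f=((L-n_i)_+)^2$. Taylor's formula gives
\[
\LL f\le-2(L-n_i)_+\,\LL n_i+C.
\]
In the $k$th system, $\LL n_i$ equals $\lambda_i^k$ when $n_i=0$. It equals $\lambda_i^k-s_i(p^k)$ when no queue is empty, and it is always at least $-1$. Lemma \ref{l:zero} yields
\[
\lambda_i^k\pi^k(I_i)\le\frac CL+|\lambda_i^k-s_i(p^k)|+\sum_{j\ne i}\pi^k(n_i\le L,\ n_j=0).
\]
Let $k\to\infty$, using \eqref{e:pair0}, and then let $L\to\infty$. Since $\lambda_i=s_i(q)>0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
Suppose $\eps_1\le\eps_*$, and let $i,j$ attain the maximum in Proposition \ref{p:key}. Pointwise we have
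\begin{align*}
\prod_k(1-p_kI_k)&\ge(1-p_iI_i)(1-p_jI_j)-\sum_{k\ne i,j}p_kI_k\\
&=1-\sum_kp_kI_k+p_ip_jI_iI_j .
\end{align*}
The denominator in \eqref{e:H} is therefore at least $1-\sum_kp_k\eps_k+c\,\eps_1^{1-\kappa}\eps_2$. By Bonferroni's inequality, the numerator is at most $1-\sum_kp_k\eps_k+N^2\eps_1\eps_2$.

If $\eps_*$ is small, the denominator thus exceeds the numerator by at least $c\,\eps_1^{1-\kappa}\eps_2$. The denominator is also at most $1$, so
\begin{equation}\label{e:final}
H(\lambda,\bar w)\le1-c\,\eps_1^{1-\kappa}\eps_2 .
\end{equation}
For $l=1,2$ we have $a^Nu_l\le\eps_l\le a^{-N}u_l$. The claim follows from Proposition \ref{p:H} (1), with $u_*=a^N\eps_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
Suppose no such $\eta$ exists. Then there are stable admissible systems with $\lambda^k\notin\Lambda$ and $\sum_ip_i^k\le1+1/k$. By Proposition \ref{p:easy}, $\sum_ip_i^k>1$. Along a subsequence, $(p^k,\lambda^k)\to(q,\lambda)$ with $\sum_iq_i=1$.

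Proposition \ref{p:H} (1) gives $H(\lambda^k,W_q)>1$, so $H(\lambda,W_q)\ge1$. By Lemma \ref{l:sat}, part (i) applies for large $k$. This gives $\lambda^k\in\Lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (iii)]
Since $H(s(q),W_q)=1$, Lemma \ref{l:sat} provides neighborhoods $\mathcal U\subset(a,1-a)^N$ of $q$ and $\mathcal V$ of $s(q)$ with the following property. Every invariant probability measure of an admissible system with $(p,\lambda)\in\mathcal U\times\mathcal V$ satisfies $u_1\le u_*$, and hence \eqref{e:final}.

Suppose that $p\in\mathcal U$ attains $s(q)$. After passing to a subsequence of the approximating systems and relabeling the users, we may assume that $\eps_1^k\ge\dots\ge\eps_N^k$, that $\eps_i^k\to\eps_i^\infty$, and that $\bar w^k\to W\ge a^N$. From \eqref{e:final},
\[
H(s(q),W)\le1-c\,(\eps_1^\infty)^{1-\kappa}\eps_2^\infty .
\]
By Proposition \ref{p:H} (3), $W=W_q$ and $\eps_2^\infty=\dots=\eps_N^\infty=0$. The limit of \eqref{e:balance} then reads
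\[
\frac{q_i}{1-q_i}=\frac{p_i}{1-p_i}(1-\eps_i^\infty).
\]
Thus $p_1\ge q_1$ and $p_i=q_i$ for $i\ge2$.

Conversely, let $p\in\mathcal U$ satisfy $p_1\ge q_1$ and $p_j=q_j$ for $j\ge2$. We show that every admissible system with $\lambda_i<s_i(q)$ for all $i$ is stable. Such systems exist with $\lambda$ arbitrarily close to $s(q)$, for instance with at most one arrival per slot, so this suffices.

Put $\rho=\min_i(s_i(q)-\lambda_i)>0$. Since $s_1(p)\ge s_1(q)$, we have $\LL n_1\le-\rho$ when $n_1>0$. For $j\ge2$ let $U_j=n_j+x_jn_1$. If $n_j>0$, then
\begin{align*}
\LL U_j&\le\lambda_j+x_j\lambda_1-x_j\prod_{k\ge2}(1-q_k)\\
&=(\lambda_j-s_j(q))+x_j(\lambda_1-s_1(q))\le-\rho .
\end{align*}
If $n_j=0$, then $U_j\le n_1/a$. Hence, at every state,
\[
\LL(n_1^2)\le-2\rho n_1+C,\qquad\LL(U_j^2)\le-2\rho U_j+Cn_1+C .
\]
For $M$ large, the function $V=Mn_1^2+\sum_{j\ge2}U_j^2$ therefore satisfies
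\[
\LL V\le C'-2\rho\sum_in_i
\]
for some finite $C'$. Starting from the empty state, we obtain
\[
\frac1T\sum_{t=0}^{T-1}\E\sum_iQ_i(t)\le\frac{C'}{2\rho}\qquad\text{for all }T\ge1 .
\]
The mean occupation measures are thus tight, and any of their limit points is an invariant probability measure.
\end{proof}

\end{document}
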